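\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\F{{\mathbb F}}
\def\R{{\mathbb R}}
\def\B{{\mathcal B}}
\def\Hy{{\mathcal H}}
\DeclareMathOperator{\ind}{ind}

\title[Almost orthogonal sets over finite fields]{A short proof of the sharp bound for almost orthogonal sets over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mohammadi and Petridis on the largest almost orthogonal subset of a vector space over a finite field of odd order $q\geq 7$. We also remove the restriction on $q$ and shorten the proof of their companion result for $q=2$.
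\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A set of non-zero vectors is called \emph{almost orthogonal} if each of its three-element subsets contains an orthogonal pair. Answering a question of Erd\H{o}s, Rosenfeld~\cite{Rose} showed that such a set in $\R^n$ has no more than $2n$ elements. A shorter proof was later found by Deaett~\cite{Dea}.

Over a finite field a non-zero vector can be orthogonal to itself, and even a set of pairwise orthogonal vectors can be exponentially large. The largest such sets were found by Berlekamp~\cite{Ber} and Graver~\cite{Grav} over $\F_2$, and by Ahmadi and Mohammadian~\cite{AhmMoh} over fields of odd order. Mohammadi and Petridis~\cite{MP} then obtained the exact analogue of Rosenfeld's theorem over fields of odd order at least $7$, and over $\F_2$ in large dimensions. The related problem in which self-orthogonal vectors are forbidden is studied in~\cite{CH,HMMW}.

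The aim of this note is to derive the main theorem of~\cite{MP} from a single dichotomy, which treats all types of bilinear form at once.

\subsection{Notation and definitions}
Let $q$ be a prime power and let $\B$ be a non-degenerate symmetric bilinear form on $\F_q^n$. We write $\langle X\rangle$ for the span of a set $X$ and $X^\perp$ for the subspace of vectors orthogonal to all of $X$. Thus $\dim W^\perp=n-\dim W$ for every subspace $W$.

\begin{definition}
A vector $\bm{x}$ is \emph{self-orthogonal} if $\B(\bm{x},\bm{x})=0$. A subset of $\F_q^n\setminus\{\bm{0}\}$ is \emph{orthogonal} if $\B(\bm{x},\bm{y})=0$ for all distinct $\bm{x},\bm{y}$ in it, and \emph{$(3,2)$-orthogonal} if any three distinct elements of it include an orthogonal pair. A subspace $U$ is \emph{totally isotropic} if $U\subset U^\perp$.
\end{definition}

For a subspace $W$, let $\ind(W)$ be the largest dimension of a totally isotropic subspace of $W$. If $\B$ is non-degenerate on $W$, then $\ind(W)\leq \frac12\dim W$. Throughout, we put
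\[
d=\ind(\F_q^n),\qquad e=n-2d.
\]

Suppose $q$ is odd and fix a non-square $\gamma\in\F_q$. For even $n$, set $\varepsilon(\B)=1$ if $(-1)^{n/2}$ times the determinant of a matrix of $\B$ is a square, and $\varepsilon(\B)=\gamma$ otherwise. By the standard classification of forms (see~\cite{Grove} or \cite[Theorem~1]{AhmMoh}),
\begin{equation}
\label{eqn:e}
e=\begin{cases}
1, &\mbox{if $n$ is odd};\\
0, &\mbox{if $n$ is even and } \varepsilon(\B)=1;\\
2, &\mbox{if $n$ is even and } \varepsilon(\B)=\gamma,
\end{cases}
\end{equation}
and $\B$ has a diagonal matrix whose diagonal begins with $d$ copies of the pair $(1,-1)$. No other outside result is used in the proofs.

For $q=2$ we consider the dot product and, when $n$ is even, the \emph{hyperbolic form} $\Hy(\bm{x},\bm{y})=\sum_{i=1}^{n/2}(x_{2i-1}y_{2i}+x_{2i}y_{2i-1})$. Both have $d=\lfloor n/2\rfloor$, as the vectors with $x_{2i-1}=x_{2i}$ for all $i\leq n/2$ (and $x_n=0$ if $n$ is odd) show.

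\subsection{Previous results for almost orthogonal sets}
For odd $q$, Ahmadi and Mohammadian \cite[Theorem~17]{AhmMoh} outlined an inductive proof of the upper bound $3q^{\lfloor n/2\rfloor}$. Mohammadi and Petridis refined that induction to reach the sharp bound for $q\geq7$ \cite[Theorem~2.1]{MP}. After a series of reductions, their proof takes the three cases of~\eqref{eqn:e} in turn, and the last of these requires a coordinate calculation to rule out a $5$-cycle. A second proof, by character sums, covers every odd $q$ but only the case $e=0$ \cite[Section~5]{MP}.

\subsection{Lower bounds}
The next example restates the constructions in \cite[Section~1.4]{MP} in a form valid for all odd $q$.

\begin{example}
\label{ex:sharp}
Let $q$ be odd. The diagonal form above gives $\F_q^n=U\oplus U'\oplus E$, where $U$ and $U'$ are totally isotropic of dimension $d$, and $E=(U+U')^\perp$ has an orthogonal basis $\bm{a}_1,\dots,\bm{a}_e$ with $c_i=\B(\bm{a}_i,\bm{a}_i)\neq0$. If $d=0$, the $2e$ vectors $\pm\bm{a}_i$ form a $(3,2)$-orthogonal set. If $d\geq1$, choose $\bm{u}\in U$ and $\bm{u}'\in U'$ with $\B(\bm{u},\bm{u}')=1$. The sets
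\[
(U\setminus\{\bm{0}\})\cup\{\bm{a}_i+\bm{u}\}_{i\leq e},\qquad
(U'\setminus\{\bm{0}\})\cup\{\bm{a}_i-c_i\bm{u}'\}_{i\leq e},\qquad
\{\bm{a}_i\}_{i\leq e}
\]
are orthogonal. The only other vectors in their union that are not orthogonal to $\bm{a}_i$ are $\bm{a}_i+\bm{u}$ and $\bm{a}_i-c_i\bm{u}'$, and these two are orthogonal. So the union is a $(3,2)$-orthogonal set of size $2(q^d-1)+3e$.
\end{example}

\section{Main results}

For $q\geq7$ the following is the main theorem of Mohammadi and Petridis \cite[Theorem~2.1]{MP}. To our knowledge it is new when $q\in\{3,5\}$ and $e\neq0$, apart from very small dimensions.

\begin{theorem}
\label{thm:odd}
Let $q$ be an odd prime power, $n\geq0$, and $\B$ a non-degenerate symmetric bilinear form on $\F_q^n$. Every $(3,2)$-orthogonal set $S\subset\F_q^n$ satisfies
\begin{equation}
\label{eqn:main}
|S|\leq 2(q^d-1)+3e,
\end{equation}
and $|S|\leq 2e$ if $d=0$.
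\end{theorem}

By~\eqref{eqn:e}, the bound~\eqref{eqn:main} reads
\[
|S|\leq\begin{cases}
2q^{\frac{n-1}{2}}+1, &\mbox{if $n$ is odd};\\
2q^{\frac n2}-2, &\mbox{if $n$ is even and }\varepsilon(\B)=1;\\
2q^{\frac n2-1}+4, &\mbox{if $n$ is even and }\varepsilon(\B)=\gamma,
\end{cases}
\]
and the last clause of the theorem gives $|S|\leq4$ when $n=2$ and $\varepsilon(\B)=\gamma$. Example~\ref{ex:sharp} shows that the theorem is sharp for all odd $q$, all $n$ and all $\B$.

The same preparations give a short proof of \cite[Theorem~2.2]{MP}, in its original range of $n$.

\begin{theorem}
\label{thm:two}
Let $S\subset\F_2^n$ be $(3,2)$-orthogonal with respect to $\B$. Then
\[
|S|\leq\begin{cases}
2^{\frac{n+1}{2}}+1, &\mbox{if $\B$ is the dot product and $n\geq21$ is odd};\\
2^{\frac n2+1}-3, &\mbox{if $\B$ is the dot product and $n\geq18$ is even};\\
2^{\frac n2+1}-2, &\mbox{if $\B=\Hy$ and $n\geq2$ is even}.
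\end{cases}
\]
\end{theorem}

\subsection{Outline of the proof of Theorem~\ref{thm:odd}}
We ask whether some totally isotropic subspace $U$ contains more than $2(q^{d-1}-1)$ elements of $S$. If so, two hyperplanes of $U$ cannot cover $S\cap U$, and this forces $S\setminus U^\perp$ to be an orthogonal set. The sharp bound then appears as a sum
\[
|S\cap U|+|S\cap(U^\perp\setminus U)|+|S\setminus U^\perp|\leq (q^d-1)+2e+(q^d-1+e).
\]
If not, $S$ has at most $6(q^{d-1}-1)$ self-orthogonal elements and $O(n^2)$ others, which is small enough when $q\geq5$.

This dichotomy is the new step. It replaces the induction on the full theorem and the case analysis in~\cite{MP}. The three lemmas of Section~\ref{sec:prep} are known or are adapted from known arguments, and we credit and prove each of them. The proof for $q\geq5$, and so of the whole of \cite[Theorem~2.1]{MP}, ends with Section~\ref{sec:odd}. The last two sections deal with $q=3$ and $q=2$.

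\section{Preparations}
\label{sec:prep}

In this section $q$ is any prime power and $S$ is a $(3,2)$-orthogonal set. We regard $S$ as a graph in which distinct vectors are adjacent when they are not orthogonal. This graph is triangle-free, so the neighbourhood $S_{\bm{v}}$ of any vertex $\bm{v}$ is an orthogonal set. We write
\[
I=\{\bm{x}\in S:\B(\bm{x},\bm{x})=0\},\qquad D=S\setminus I,\qquad R_{\bm{v}}=S_{\bm{v}}\cap I.
\]
As in~\cite{AhmMoh,MP}, we split along pairs of vertices: for any $\bm{v},\bm{w}\in S$,
\begin{equation}
\label{eqn:split}
I= R_{\bm{v}}\cup R_{\bm{w}}\cup\big(I\cap\{\bm{v},\bm{w}\}^\perp\big).
\end{equation}

The first lemma is due to Berlekamp~\cite{Ber} and to Ahmadi and Mohammadian~\cite{AhmMoh}.

\begin{lemma}
\label{lem:orth}
Let $A$ be an orthogonal set. Its self-orthogonal elements span a totally isotropic subspace $K$, and it has at most $n-2\dim K$ other elements. In particular, $|A|\leq q^d-1+e$ if $q\geq3$.
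\end{lemma}

\begin{proof}
The first assertion follows from bilinearity. The other elements of $A$ lie in $K^\perp$ and are linearly independent modulo $K$: if $\sum\lambda_{\bm{t}}\bm{t}\in K$, then pairing with $\bm{t}$ gives $\lambda_{\bm{t}}\B(\bm{t},\bm{t})=0$. With $k=\dim K$, there are thus at most $\dim(K^\perp/K)=n-2k$ of them, and $|A|\leq q^k-1+n-2k$. For $q\geq3$ this is non-decreasing in the integer $k\geq0$, and $k\leq d$.
\end{proof}

Next comes a case of the Erd\H{o}s--Szekeres bound on Ramsey numbers~\cite{ES}. Ramsey numbers serve the same purpose in~\cite{Dea,MP}.

\begin{lemma}
\label{lem:ramsey}
A triangle-free graph whose independent sets have size at most $r$ has at most $r(r+3)/2$ vertices. In particular, $|D|\leq n(n+3)/2$.
\end{lemma}

\begin{proof}
A vertex has at most $r$ neighbours, and deleting it together with them leaves a graph whose independent sets have size at most $r-1$. By induction there are at most $(r+1)+r+\dots+2=r(r+3)/2$ vertices. For $D$ we may take $r=n$, by Lemma~\ref{lem:orth}.
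\end{proof}

The last lemma carries over to every $q$ an argument given for $q=2$ in \cite[Lemma~6.1 and Proposition~6.3]{MP}. The form is allowed to be degenerate on $W$.

\begin{lemma}
\label{lem:iso}
Let $W$ be a subspace of $\F_q^n$ and $k=\ind(W)$.
\begin{enumerate}[(i)]
\item If $\bm{v}\in S$ and $R\subset R_{\bm{v}}$, then $\langle R\rangle$ is totally isotropic and $|R|\leq(1-1/q)|\langle R\rangle|$.
\item If $\bm{v},\bm{w}\in I\cap W$ are adjacent, then $\ind(W\cap\{\bm{v},\bm{w}\}^\perp)\leq k-1$.
\item $|I\cap W|\leq 2(q^k-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the set $R$ is orthogonal, so Lemma~\ref{lem:orth} applies. If $R$ is non-empty, then $\langle R\rangle\cap\{\bm{v}\}^\perp$ is a hyperplane of $\langle R\rangle$ that is disjoint from $R$.

For (ii), a totally isotropic subspace of $W\cap\{\bm{v},\bm{w}\}^\perp$ does not contain $\bm{v}$, since $\B(\bm{v},\bm{w})\neq0$. Adjoining $\bm{v}$ gives a larger totally isotropic subspace of $W$.

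For (iii), we use induction on $k$. If $I\cap W$ has no edge, as is the case for $k=0$, then it spans a totally isotropic subspace of $W$ and has at most $q^k-1$ elements. Otherwise take adjacent $\bm{v},\bm{w}\in I\cap W$ and intersect~\eqref{eqn:split} with $W$. By (i), (ii) and the induction hypothesis,
\[
|I\cap W|\leq 2(q^k-q^{k-1})+2(q^{k-1}-1)=2(q^k-1).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:odd} for $q\geq5$}
\label{sec:odd}

The first two statements below hold for every odd $q$. Recall that $e\leq2$.

\begin{lemma}
\label{lem:perp}
If $U$ is totally isotropic of dimension $d$, then $|S\cap U^\perp|\leq q^d-1+2e$.
\end{lemma}

\begin{proof}
The form $\B$ descends to the $e$-dimensional space $U^\perp/U$. No non-zero vector of this space is self-orthogonal, because $U$ cannot be enlarged. We colour its one-dimensional subspaces with $e$ colours so that two of the same colour, equal or not, are never orthogonal. This is trivial for $e\leq1$. For $e=2$, each line is orthogonal to exactly one line, which is not itself. So the lines fall into orthogonal pairs, and we use both colours on each pair.

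The colouring partitions $S\cap(U^\perp\setminus U)$ into at most $e$ cliques, and a clique has at most two vertices. Finally, $|S\cap U|\leq q^d-1$.
\end{proof}

If $d=0$, then taking $U=\{\bm{0}\}$ gives $|S|\leq2e$, as required. From now on let $d\geq1$, and put
\[
m=2(q^{d-1}-1).
\]

\begin{proposition}
\label{prop:dense}
If some totally isotropic subspace $U$ contains more than $m$ elements of $S$, then \eqref{eqn:main} holds.
\end{proposition}

\begin{proof}
Since $U$ has more than $q^{d-1}-1$ non-zero vectors, $\dim U=d$. Let $\bm{x},\bm{y}$ be distinct elements of $S\setminus U^\perp$. Then $U\cap\{\bm{x}\}^\perp$ and $U\cap\{\bm{y}\}^\perp$ are hyperplanes of $U$, and together they contain at most $m$ non-zero vectors. Hence some element of $S\cap U$ is adjacent to both $\bm{x}$ and $\bm{y}$, and so $\bm{x}$ and $\bm{y}$ are orthogonal. This shows that $S\setminus U^\perp$ is an orthogonal set. By Lemmas~\ref{lem:perp} and~\ref{lem:orth},
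\[
|S|=|S\cap U^\perp|+|S\setminus U^\perp|\leq(q^d-1+2e)+(q^d-1+e).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd} for $q\geq5$]
By Proposition~\ref{prop:dense} and Lemma~\ref{lem:orth}, we may assume that every orthogonal subset of $I$ has at most $m$ elements. If $I$ has no edge, then $|I|\leq m$. If $\bm{v},\bm{w}\in I$ are adjacent, then each of the three sets on the right of~\eqref{eqn:split} has at most $m$ elements: the first two because they are orthogonal, and the third by Lemma~\ref{lem:iso}~(ii) and~(iii). Either way $|I|\leq3m$.

By Lemma~\ref{lem:ramsey}, with $n=2d+e$ and $e\in\{0,1,2\}$,
\[
|D|-3e\leq\tfrac12n(n+3)-3e\leq 2d^2+7d-1\leq 4\cdot5^{d-1}+4.
\]
The last inequality is an equality for $d=1$, and on passing from $d$ to $d+1$ its two sides grow by $4d+9$ and $16\cdot5^{d-1}$. Since $q\geq5$, we conclude that
\[
|S|\leq 6(q^{d-1}-1)+4q^{d-1}+4+3e=10q^{d-1}-2+3e\leq2(q^d-1)+3e.\qedhere
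\]
\end{proof}

\section{Proof of Theorem~\ref{thm:odd} for $q=3$}

We use induction on $d$, the case $d=0$ having been settled above. By Proposition~\ref{prop:dense} we may assume that every orthogonal subset of $I$ has at most $m=2(3^{d-1}-1)$ elements. In particular, $I\neq\emptyset$ implies $d\geq2$.

\medskip
{\bf Case 1:} Some $\bm{v}\in I$ has a neighbour $\bm{w}\in S$.

Every orthogonal set $A\subset S$ has at most $2\cdot3^{d-1}$ elements. Indeed, Lemma~\ref{lem:orth} and its proof give $|A|\leq m+e$ if $\dim\langle A\cap I\rangle=d$, and $|A|\leq3^{d-1}+1+e$ otherwise; and we have $d\geq2$ and $e\leq2$. The Gram determinant of $\bm{v},\bm{w}$ is $-\B(\bm{v},\bm{w})^2\neq0$. So $\{\bm{v},\bm{w}\}^\perp$ is non-degenerate of dimension $n-2$, and by~\eqref{eqn:e} it has the same value of $e$. The induction hypothesis gives
\[
|S|\leq|S_{\bm{v}}|+|S_{\bm{w}}|+|S\cap\{\bm{v},\bm{w}\}^\perp|\leq4\cdot3^{d-1}+2(3^{d-1}-1)+3e=2(3^d-1)+3e.
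\]

{\bf Case 2:} $I$ is non-empty and consists of isolated vertices of $S$.

Here $|I|\leq m$. An orthogonal subset of $D$ stays orthogonal when an element of $I$ is added, so by Lemma~\ref{lem:orth} it has at most $n-2$ elements. By Lemma~\ref{lem:ramsey}, and since $d\geq2$,
\[
|D|-3e\leq\tfrac12(n-2)(n+1)-3e\leq2d^2+3d-6\leq4\cdot3^{d-1}.
\]
Adding the two bounds gives~\eqref{eqn:main}.

\medskip
{\bf Case 3:} $I$ is empty.

If $S$ has no orthogonal subset of size $n$, then Lemma~\ref{lem:ramsey} gives
\[
|S|-3e\leq\tfrac12(n-1)(n+2)-3e\leq2d^2+5d-4\leq2(3^d-1).
\]
If it has such a subset $A$, we follow Deaett \cite[Proposition~4.4]{Dea}. The set $A$ is an orthogonal basis, so
\[
\B(\bm{x},\bm{y})=\sum_{\bm{a}\in A}\frac{\B(\bm{x},\bm{a})\B(\bm{y},\bm{a})}{\B(\bm{a},\bm{a})}.
\]
Two adjacent vertices of $S\setminus A$ would therefore have a common neighbour in $A$. Hence $S\setminus A$ is orthogonal, and $|S|\leq2n=4d+2e\leq2(3^d-1)+3e$. \qed

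\section{Proof of Theorem~\ref{thm:two}}

We use the same kind of estimates as \cite[Section~6]{MP}, arranged so that fewer cases arise. By Lemma~\ref{lem:iso},
\begin{equation}
\label{eqn:two}
|I|\leq2^{d+1}-2\qquad\text{and}\qquad|R_{\bm{v}}|\leq\tfrac12|\langle R_{\bm{v}}\rangle|\leq2^{d-1}\quad(\bm{v}\in S).
\end{equation}
For $\B=\Hy$ every vector is self-orthogonal, so $S=I$ and we are done. Now let $\B$ be the dot product.

\medskip
\underline{Even $n=2d\geq18$}. Suppose first that there is some $\bm{z}\in D$. Then $\{\bm{z}\}^\perp$ is non-degenerate of dimension $2d-1$, so $|I\cap\{\bm{z}\}^\perp|\leq2^d-2$ by Lemma~\ref{lem:iso}~(iii). By Lemma~\ref{lem:ramsey}, $|D|\leq d(2d+3)<2^{d-1}$, because $d\geq9$. Hence
\[
|S|=|R_{\bm{z}}|+|I\cap\{\bm{z}\}^\perp|+|D|\leq2^{d-1}+(2^d-2)+(2^{d-1}-1)=2^{d+1}-3.
\]

Suppose next that $D$ is empty. The all-ones vector $\bm{1}$ is then orthogonal to itself and to all of $S$. Send each $\bm{x}\in S\setminus\{\bm{1}\}$ to whichever of $\bm{x}$ and $\bm{x}+\bm{1}$ has last coordinate zero. This map is at most two-to-one and preserves dot products. Its image is a $(3,2)$-orthogonal set of non-zero self-orthogonal vectors in $\F_2^{n-1}$, which by Lemma~\ref{lem:iso}~(iii) has at most $2^d-2$ elements. So $|S|\leq1+2(2^d-2)=2^{d+1}-3$.

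\medskip
\underline{Odd $n=2d+1\geq21$}. Suppose that $|S|\geq2^{d+1}+2$. Then $|D|\geq4$ by~\eqref{eqn:two}. Since $d\geq10$, Lemma~\ref{lem:ramsey} gives $|D|\leq(2d+1)(d+2)\leq2^{d-2}$, so $|I|>7\cdot2^{d-2}$. Call $\bm{v}\in S$ \emph{full} if $\dim\langle R_{\bm{v}}\rangle=d$.

\begin{claim}
\label{claim:full}
If $\bm{v},\bm{w}\in S$ span a non-degenerate plane, then $\bm{v}$ is full.
\end{claim}

\begin{proof}
The space $\{\bm{v},\bm{w}\}^\perp$ is non-degenerate of dimension $2d-1$, so it contains at most $2^d-2$ elements of $I$. If $\bm{v}$ were not full, then \eqref{eqn:split} and~\eqref{eqn:two} would give $|I|\leq2^{d-2}+2^{d-1}+2^d-2<7\cdot2^{d-2}$.
\end{proof}

Any four vertices of a triangle-free graph include at least two non-adjacent pairs. So we can choose distinct $\bm{x},\bm{y},\bm{z}\in D$ such that $\bm{y}$ is orthogonal to $\bm{z}$, and $\bm{x}$ is orthogonal to some element of $D$. By Claim~\ref{claim:full}, $\bm{x}$ is full. As $n-2d=1$, Lemma~\ref{lem:orth} shows that $R_{\bm{x}}\cup\{\bm{y},\bm{z}\}$ is not orthogonal. Thus some $\bm{u}\in R_{\bm{x}}$ is adjacent to $\bm{y}$ or $\bm{z}$, say to $\bm{y}$. The Gram determinant of $\bm{u},\bm{x}$ is non-zero, so $\bm{u}$ is full as well. But the orthogonal set $S_{\bm{u}}$ contains $R_{\bm{u}}\cup\{\bm{x},\bm{y}\}$, which contradicts Lemma~\ref{lem:orth}. \qed

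\end{document}
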